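\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Compact conformally Fedosov manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the local models of compact conformally Fedosov manifolds with
vanishing invariant curvature and non-exact Lee form. They are precisely those
whose tractor curvature satisfies $\Theta^3=0$. In particular, in every even
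dimension from four onwards, there are compact examples that are not locally
symmetric.
\end{abstract}
\maketitle

\section{Introduction}
In Riemannian geometry the space forms are labelled by a real number, their
curvature. If the metric is given only locally and up to constant scale, then
non-zero curvature singles out a global scale. Thus only the flat model has
genuinely conformal compact forms, and by a theorem of Fried~\cite{F} these are
finitely covered by Hopf manifolds.

In symplectic geometry the analogue of constant curvature is the vanishing of
the trace-free part $V_{abcd}$ of the curvature of a symplectic connection.
Such connections are said to be of {\em Ricci type}. In dimension $2n$ their
local models are labelled by conjugacy classes of elements
$\Theta\in\fsp(2n+2,\R)$, and most of them are not locally
symmetric~\cite{BC,CGS}. Compact examples are scarce. Cahen and
Schwachh\"ofer~\cite[Theorem~D]{CS} showed that $\mathbb{CP}_n$ is the only
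simply-connected one.

In the {\em conformally Fedosov\/} geometry of Eastwood and
Slov\'ak~\cite{ES}, the symplectic form is given only locally and up to scale.
Here $\Theta$ appears as the curvature of a tractor connection, and
$V_{abcd}=0$ is the condition under which they obtain their
Bernstein--Gelfand--Gelfand complexes. They point out the difficulty of finding
examples and give two, namely $\mathbb{CP}_n$ and the flat Hopf manifold
$S^1\times S^{2n-1}$. Only the latter is {\em strict\/}, by which we mean that
its conformal class contains no global symplectic form. One might expect, as in
the Riemannian case, that all strict compact examples are flat. We shall see
that this is far from so and find exactly which models occur.

\begin{thm}\label{main}
Let $E$ be a real symplectic vector space of dimension $2n+2\geq6$ and let
$\Theta\in\fsp(E)$ satisfy $\pair{x}{\Theta x}>0$ for some $x\in E$. There is a
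compact strict conformally Fedosov manifold with $V_{abcd}=0$ modelled on
$\Theta$ if and only if\/ $\Theta^3=0$.
\end{thm}

The positivity hypothesis says only that the model is non-empty. The number of
models allowed by Theorem~\ref{main} is $7$ in dimension four and is asymptotic
to $n^3/18$. Those with $\Theta^2\neq0$ are not locally symmetric. As far as we
know, they provide the first compact manifolds with $V_{abcd}=0$ that are not
locally symmetric. Necessity is proved in \S\ref{obstruction} by applying
Stokes' theorem to a singular conformally invariant form. Sufficiency is proved
in \S\S\ref{hopf}--\ref{solv} by explicit construction. In \S\ref{classes} we
show that every non-flat strict compact example has zero Euler characteristic.

\subsection{Notation and terminology}
Manifolds are connected, without boundary, and of dimension $2n\geq4$. We use
abstract indices with the conventions of~\cite{ES}. In particular, given a
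non-degenerate $2$-form $J_{ab}$,
$$J_{ac}J^{bc}=\delta_a{}^b\qquad\mu^a=J^{ab}\mu_b\qquad\mu_b=\mu^aJ_{ab}.$$
The form on a symplectic vector space $E$ is written
$\pair{\enskip}{\enskip}$. For $y,z\in E$ we define $y\odot z\in\fsp(E)$ by
$(y\odot z)w=\pair{y}{w}z+\pair{z}{w}y$, so that
\begin{equation}\label{leibniz}
[P,y\odot z]=Py\odot z+y\odot Pz\quad\mbox{for }P\in\fsp(E).
\end{equation}

\section{The tractor connection}\label{tractors}
We collect here what we need from \cite{ES}. A conformally Fedosov structure on
$M$ amounts to a torsion-free connection $\nabla$ together with a
non-degenerate $2$-form, defined up to multiplication by positive functions,
such that near each point some representative $J$ is parallel. Such a local
representative is called a {\em Fedosov gauge}. Any two are related by
$\hat J=\Omega^2J$ with $\Omega$ locally constant. The structure is strict if
there is no global Fedosov gauge or, equivalently, if the Lee form is not
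exact.

In a Fedosov gauge, write
$(\nabla_a\nabla_b-\nabla_b\nabla_a)\mu_c=R_{abcd}\mu^d$. Then
\begin{equation}\label{curvature}
R_{abcd}=V_{abcd}+J_{ac}\Phi_{bd}-J_{bc}\Phi_{ad}+J_{ad}\Phi_{bc}
-J_{bd}\Phi_{ac}+2J_{ab}\Phi_{cd},
\end{equation}
where $V_{abcd}$ is trace-free and $\Phi_{ab}$ is symmetric. Put
$S_a=\frac1{2n+1}\nabla^b\Phi_{ab}$. Sections of the {\em tractor bundle\/}
$\T$ are triples $(\sigma,\mu_b,\rho)$, which become
$(\Omega\sigma,\Omega\mu_b,\Omega^{-1}\rho)$ under a change of Fedosov gauge.
The symplectic form
\begin{equation}\label{form}
\pair{(\sigma,\mu_b,\rho)}{(\tilde\sigma,\tilde\mu_b,\tilde\rho)}
=\sigma\tilde\rho+\mu^b\tilde\mu_b-\rho\tilde\sigma
\end{equation}
is globally defined and is preserved by the {\em tractor connection}
\begin{equation}\label{connection}
\nabla_a\left[\begin{array}c\sigma\\ \mu_b\\ \rho\end{array}\right]=
\left[\begin{array}c\nabla_a\sigma-\mu_a\\
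\nabla_a\mu_b-J_{ab}\rho+\Phi_{ab}\sigma\\
\nabla_a\rho+\Phi_{ab}\mu^b-S_a\sigma\end{array}\right].
\end{equation}
Suppose that $V_{abcd}=0$. Then the curvature of (\ref{connection}) is
$2J_{ab}\Theta$, where
\begin{equation}\label{Theta}
\Theta\left[\begin{array}c\sigma\\ \mu_b\\ \rho\end{array}\right]=
\left[\begin{array}c-\rho\\ \Phi_{bc}\mu^c-S_b\sigma\\
X\sigma-S_c\mu^c\end{array}\right]
\end{equation}
for a certain function $X$. This $\Theta$ is a parallel section of $\fsp(\T)$,
and
\begin{equation}\label{gradPhi}
\nabla_a\Phi_{bc}+J_{ab}S_c+J_{ac}S_b=0.
\end{equation}

Let $x$ denote the section $(0,0,1)$. From (\ref{connection}) and
(\ref{Theta}) we read off that $\Theta x=(-1,0,0)$, that
$\nabla_ax=(0,-J_{ab},0)$, and that
\begin{equation}\label{structure}
\pair{x}{\Theta x}=1\qquad\nabla_a\nabla_bx=J_{ab}\Theta x-\Phi_{ab}x.
\end{equation}
In particular, $v\mapsto\nabla_vx$ identifies $TM$ with the symplectic
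complement of the plane spanned by $x$ and $\Theta x$. A change of Fedosov
gauge gives
\begin{equation}\label{rescale}
\hat J=\Omega^2J\qquad\hat x=\Omega x\qquad\hat\Theta=\Omega^{-2}\Theta.
\end{equation}

We shall say that $M$ is {\em modelled on\/} $\Theta\in\fsp(E)$ if, at some
point and in some Fedosov gauge, the fibre of $\T$ with its symplectic form and
its endomorphism (\ref{Theta}) is isomorphic to $(E,\Theta)$. By parallel
transport, the same is then true at every point.

\begin{lemma}\label{nilpotent}
If $M$ is strict and $V_{abcd}=0$, then $\Theta$ is nilpotent.
\end{lemma}
\begin{proof}
Otherwise some $\tr\Theta^j$ is non-zero. It is constant in each Fedosov gauge.
By (\ref{rescale}), the condition $|\tr\Theta^j|=1$ picks out a unique Fedosov
gauge near each point, and these patch together.
\end{proof}

\section{Local models}
Fix $\Theta\in\fsp(E)$, where $\dim E=2n+2$, and consider the quadric
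$$\cQ=\{x\in E\mid\pair{x}{\Theta x}=1\}.$$
Its tangent space at $x$ is $(\Theta x)^\perp$, on which the symplectic form
has kernel $\R\Theta x$. By a {\em slice\/} we shall mean a smooth map
$x:U\to\cQ$ from a $2n$-manifold such that $dx(TU)\oplus\R\Theta x=T_x\cQ$
everywhere.

The construction in the following proposition is due to Baguis and
Cahen~\cite{BC} and its converse to Cahen, Gutt, and
Schwachh\"ofer~\cite{CGS}. For the link with contact projective geometry, see
\v Cap and Sala\v c~\cite{CaS}. We include a proof to match the conventions of
\S\ref{tractors} and to keep track of scale.

\begin{prop}\label{slices}
A slice $x:U\to\cQ$ induces a symplectic form $J$ and a torsion-free connection
$\nabla$ on $U$ with $\nabla J=0$ and $V_{abcd}=0$, modelled on~$\Theta$. If
$g\in\mathrm{Sp}(E)$ satisfies $g\Theta g^{-1}=c^2\Theta$ with $c>0$, then
$c\,gx$ is a slice, which induces $c^2J$ and the same connection.

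Conversely, if $V_{abcd}=0$, then in any Fedosov gauge there are local
symplectic trivialisations of\/ $\T$ in which $\Theta$ is constant and the
section $x=(0,0,1)$ is a slice.
\end{prop}
\begin{proof}
Put $J(u,v)=-\pair{dx(u)}{dx(v)}$ and $\tau=-\pair{x}{dx}$. Then $J$ is
non-degenerate and $d\tau(u,v)=2J(u,v)$. The connection $D=d+\tau\Theta$ on
$U\times E$ preserves both the symplectic form and $\Theta$, and its curvature
is $2J_{ab}\Theta$. The vectors $D_vx$ are orthogonal to $x$ and $\Theta x$,
and
\begin{equation}\label{DxDx}
\pair{D_ux}{D_vx}=-J(u,v).
\end{equation}
Hence $\pair{x}{D_uD_vx}=J(u,v)$, and we may define a connection $\nabla$ and a
tensor $\Phi$ by
$$D_uD_vx=D_{\nabla_uv}x+J(u,v)\Theta x-\Phi(u,v)x.$$
Skewing over $u$ and $v$ shows that $\nabla$ is torsion-free and $\Phi$ is
symmetric. Differentiating (\ref{DxDx}) shows that $\nabla J=0$.

Now identify $(\sigma,\mu_b,\rho)$ with $-\sigma\Theta x-\mu^bD_bx+\rho x$. The
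symplectic form becomes (\ref{form}). The formul{\ae} above give $D$ on triples
with $\sigma=0$. Since $D$ preserves (\ref{form}), it follows that $D$ has the
form (\ref{connection}) with some $1$-form $S'_a$ in place of $S_a$. Also,
$$\Theta(0,\mu_b,0)=\mu^aD_a(1,0,0)=(0,\Phi_{ab}\mu^a,-S'_a\mu^a).$$
The middle component of the identity $D_aD_b-D_bD_a=2J_{ab}\Theta$, applied to
$(0,\mu_c,0)$, therefore reads
$$R_{abcd}\mu^d-J_{ac}\Phi_{bd}\mu^d+J_{bc}\Phi_{ad}\mu^d
-\Phi_{ac}\mu_b+\Phi_{bc}\mu_a=2J_{ab}\Phi_{cd}\mu^d.$$
This is (\ref{curvature}) with $V_{abcd}=0$. Consequently, both $D$ and the
tractor connection have curvature proportional to $J_{ab}$. Put
$\nu_a=S'_a-S_a$. Comparing the middle components of these two curvatures on
$(1,0,0)$, we find that $J_{ac}\nu_b-J_{bc}\nu_a=J_{ab}\gamma_c$ for some
$\gamma_c$. After contraction with any vector $v^c$, the left hand side has
rank at most two. As $2n\geq4$, both sides vanish and so $\nu_a=0$. Thus $D$ is
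the tractor connection and $U$ is modelled on~$\Theta$.

If $x$ is replaced by $c\,gx$, which again takes values in $\cQ$, then $J$ and
$\tau$ are multiplied by $c^2$ and $D$ is replaced by $gDg^{-1}$. Hence
$\nabla$ is unchanged.

For the converse, choose $\tau$ locally with $d\tau(u,v)=2J(u,v)$. The
connection $\nabla-\tau\Theta$ on $\T$ is flat and preserves (\ref{form})
and~$\Theta$. In a parallel frame $dx=\nabla x-\tau\Theta x$, so $x$ is a
slice.
\end{proof}

Notice that, for any slice, the map
\begin{equation}\label{cone}
\R_{>0}\times\R\times U\ni(\lambda,t,u)\longmapsto
\lambda e^{t\Theta}x(u)\in E
\end{equation}
is a local diffeomorphism.

\section{An obstruction to compactness}\label{obstruction}
In view of Lemma~\ref{nilpotent}, the following theorem contains the `only if'
part of Theorem~\ref{main}.

\begin{thm}\label{cube}
Suppose $M$ is a compact conformally Fedosov manifold with $V_{abcd}=0$. If\/
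$\Theta$ is nilpotent, then $\Theta^3=0$.
\end{thm}
\begin{proof}
Let $k$ be the largest integer for which $\Theta^{2k+1}\neq0$, and suppose that
$k\geq1$. Since $\T$ has rank $2n+2$, we have $k\leq n$. In a Fedosov gauge,
put
$$f_j=\pair{x}{\Theta^{2j+1}x},$$
so that $f_0=1$ and $f_j=0$ for $j>k$. The tractor $\Theta^{2k}x-f_kx$ is
orthogonal to both $x$ and $\Theta x$. Hence there is a unique vector field
$\xi$ with
\begin{equation}\label{xi}
\nabla_\xi x=\Theta^{2k}x-f_kx.
\end{equation}
As $\Theta$ is parallel,
\begin{equation}\label{xif}
\xi f_j=2(f_{j+k}-f_kf_j)=-2f_kf_j\quad\mbox{for }j\geq1.
\end{equation}
Differentiating (\ref{xi}) and using (\ref{structure}), we obtain
$$\nabla_{\nabla_v\xi}\,x\equiv(\Theta^{2k}-f_k)\nabla_vx
\quad\bmod x,\Theta x.$$
The diagonal block of $\Theta^{2k}$ on the plane spanned by $x$ and $\Theta x$
has trace $\pair{\Theta^{2k}x}{\Theta x}+\pair{x}{\Theta^{2k+1}x}=2f_k$. Since
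$\tr\Theta^{2k}=0$, the complementary block has trace $-2f_k$. Therefore
\begin{equation}\label{div}
\nabla_a\xi^a=-2(n+1)f_k.
\end{equation}

Now define
$$F=\left\{\begin{array}{lll}
\sgn(f_k)\,|f_k|^{\beta},&\mbox{where }\beta=\frac{n}{2k}-1,&\mbox{if }k<n,
\\[5pt]
\sgn(f_n)\,|f_nf_{n-1}|^{\beta/2},&\mbox{where }\beta=-\frac{n}{2n-1},
&\mbox{if }k=n.\end{array}\right.$$
Lemma~\ref{integrable} below shows that $F$ is defined and non-zero almost
everywhere, and that it is locally integrable. Under (\ref{rescale}) we have
$\hat f_j=\Omega^{-4j}f_j$ and $\hat\xi=\Omega^{-4k}\xi$, whence
$\hat F=\Omega^{4k-2n}F$ in both cases. It follows that
$$\eta=F\,\xi\mathbin{\lrcorner}J^n$$
does not depend on the gauge. It is a $(2n-1)$-form on all of $M$ with
integrable coefficients.

Let us compute $d\eta$ in the sense of distributions. Let $\psi_t$ be the local
flow of $\xi$. By (\ref{xif}) we have $f_j\circ\psi_t=h_tf_j$ for all $j\geq1$,
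where
$$\textstyle h_t=\exp\big({-2}\int_0^tf_k\circ\psi_s\,ds\big)$$
is smooth and positive. Hence $F\circ\psi_t=h_t^\beta F$ as locally integrable
functions (when $k=n$ we use that $n-1\geq1$). Differentiating at $t=0$ gives
$\xi F=-2\beta f_kF$ as distributions. Together with (\ref{div}), this yields
$$d\eta=-2(\beta+n+1)\,f_kF\,J^n.$$
The manifold $M$ is compact and is oriented by $J^n$, so pairing with the
constant function $1$ shows that the right hand side has integral zero. But
$\beta>-1$ and $f_kF>0$ almost everywhere, a contradiction.
\end{proof}

\begin{lemma}\label{integrable}
The function $F$ is defined and non-zero almost everywhere, and is locally
integrable.
\end{lemma}
\begin{proof}
By Proposition~\ref{slices} we may regard $x$ as a slice. For $j\leq k$ the
quadratic form $Q_j(y)=\pair{y}{\Theta^{2j+1}y}$ on $E$ is non-zero, and its
pullback under the local diffeomorphism (\ref{cone}) is $\lambda^2f_j(u)$. Thus
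$f_j$ vanishes only on a null set. It remains to show that $|Q_k|^\beta$,
respectively $|Q_nQ_{n-1}|^{\beta/2}$, is locally integrable on~$E$.

Let $-\frac12<\gamma\leq0$. If $P(t)$ is a monic quadratic with roots $z_1$ and
$z_2$, then
$|P(t)|\geq|t-\operatorname{Re}z_1|\,|t-\operatorname{Re}z_2|$ for real~$t$. By
the Cauchy--Schwarz inequality, the integral of $|P|^\gamma$ over a fixed
bounded interval is therefore bounded independently of~$P$.

If $k<n$, then $\beta>-\frac12$. There is nothing to prove if $\beta\geq0$, and
otherwise we integrate first in a direction on which $Q_k\neq0$.

If $k=n$, then $-\frac12<\beta/2<0$ because $n\geq2$. In this case $\Theta$ is
a single Jordan block. Let $t_0,t_1,\ldots$ be co\"ordinates with respect to a
basis $z,\Theta z,\ldots$ of $E$. Then $Q_n=Q_n(z)t_0^2$, whilst $Q_{n-1}$ is
quadratic in $t_1$ with leading coefficient
$Q_{n-1}(\Theta z)=-Q_n(z)\neq0$. We integrate first in $t_1$ and then
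in~$t_0$.
\end{proof}

\begin{cor}\label{scalar}
On a compact strict conformally Fedosov manifold with $V_{abcd}=0$, the scalar
invariants $X$ and $\Phi_{ab}\Phi^{ab}$ vanish identically.
\end{cor}
\begin{proof}
By (\ref{Theta}) we have $\Theta^2x=(0,S_b,-X)$, so $X=-f_1=0$. The trace of
$\Theta^2$ is then $\Phi_{ab}\Phi^{ab}$ up to sign, and this trace is zero.
\end{proof}

\section{Normal forms and Hopf manifolds}\label{hopf}
A nilpotent element of $\fsp(E)$ is determined up to conjugacy by its Jordan
type, in which blocks of each odd size come in pairs, together with a signature
for the blocks of each even size~\cite[\S9.3]{CM}. When $\Theta^3=0$, this
gives an orthogonal decomposition
\begin{equation}\label{normalform}
E=(W\oplus\Theta W\oplus\Theta^2W)\oplus E'
\end{equation}
as follows. The space $W$ has dimension $2r$ and carries a symplectic form
$\omega$ such that, for $w,w'\in W$,
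$$\pair{\Theta^iw}{\Theta^jw'}=\left\{\begin{array}{ll}
(-1)^i\omega(w,w')&\mbox{if }i+j=2,\\ 0&\mbox{otherwise.}\end{array}\right.$$
The space $E'$ has a symplectic basis $y_i,y_i'$ with
\begin{equation}\label{Eprime}
\pair{y_i}{y_i'}=1\qquad\Theta y_i=\epsilon_iy_i'\qquad\Theta y_i'=0,
\end{equation}
where $\epsilon_i$ takes the values $1$, $-1$, $0$ with multiplicities $p$,
$q$, $s$, respectively. We shall call $(r;p,q;s)$ the {\em type\/} of $\Theta$.
Then $3r+p+q+s=n+1$, and $\cQ$ is non-empty if and only if $r+p\geq1$.

\begin{lemma}\label{symmetric}
A manifold modelled on $\Theta$ of type $(r;p,q;s)$ is locally symmetric if and
only if $r=0$. It is flat if and only if the type is $(0;1,0;n)$.
\end{lemma}
\begin{proof}
By (\ref{curvature}) and (\ref{gradPhi}), local symmetry means that $S_a=0$.
Since $\Theta^3=0$ we have $X=0$ and $\Theta^2x=(0,S_b,0)$. As (\ref{cone}) is
open, $\Theta^2x$ vanishes identically if and only if $\Theta^2=0$. Flatness
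means that $\Phi_{ab}=0$ and, by (\ref{Theta}), this is equivalent to $\Theta$
having rank one.
\end{proof}

To finish the proof of Theorem~\ref{main} there are three cases to treat:
$$r=q=0,\ p\geq1;\qquad r=0,\ p,q\geq1;\qquad r\geq1.$$
The first is a variation on the Hopf manifold.

\begin{prop}\label{definite}
Each type $(0;p,0;s)$ with $p\geq1$ occurs on a compact strict conformally
Fedosov manifold.
\end{prop}
\begin{proof}
Write $E=\R^p\oplus\R^p\oplus\R^{2s}$ with $\Theta(u,v,y)=(0,u,0)$, so that
$\cQ=\{\|u\|=1\}$. The inclusion of
$$U=\{(u,v,y)\mid\|u\|=1,\ u\cdot v=0,\ (v,y)\neq0\}$$
is a slice (if $p=1$, we keep only the component $u=1$). The symplectic map
$g(u,v,y)=(u/2,2v,y)$ satisfies $g\Theta g^{-1}=4\Theta$, and
$2g:(u,v,y)\mapsto(u,4v,2y)$ preserves~$U$. By Proposition~\ref{slices}, the
map $2g$ preserves $\nabla$ and multiplies $J$ by~$4$. It generates a free and
proper action of $\Z$, whose quotient is the product of $S^1$ with the unit
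sphere bundle of $TS^{p-1}\oplus\R^{2s}$. A global Fedosov gauge on this
quotient would lift to an invariant constant multiple of $J$, so there is none.
\end{proof}

\section{Solvmanifolds}\label{solv}
In the other two cases we shall find a solvable Lie group that is itself a
slice. The difficulty is to arrange that it has a lattice. The following
criterion obtains one from a symmetry that reverses a grading. The use of
Galois conjugation in a real quadratic field is borrowed from the Borel--Smale
example of an Anosov automorphism of a nilmanifold~\cite{S}.

\begin{prop}\label{criterion}
Suppose that $\fu\subset\fsp(E)$ is a nilpotent Lie algebra of dimension
$2n-1$, that $\delta\in\fsp(E)$, and that $o\in E$, subject to the following
conditions.
\begin{itemize}
\item[(a)] $[\fu,\Theta]=0$, $[\delta,\Theta]=2\Theta$, and
$[\delta,\fu]\subseteq\fu$.
\item[(b)] $\pair{o}{\Theta o}>0$, and $E$ is spanned by $o$, $\Theta o$,
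$\delta o$, and $\fu o$.
\item[(c)] There is an involutive automorphism $\iota$ of\/ $\fu$ that
anticommutes with $\ad\delta$. In some basis of\/ $\fu$ the structure constants
and the matrix of $\iota$ are rational, and $\ad\delta$ is diagonal with
integer entries.
\end{itemize}
Then there is a compact solvmanifold carrying a strict conformally Fedosov
structure with $V_{abcd}=0$ modelled on~$\Theta$.
\end{prop}
\begin{proof}
Rescale $o$ so that $o\in\cQ$. Let $G=\exp\fu\rtimes\R$ be the simply-connected
group with Lie algebra $\fu\oplus\R\delta$, acting on $E$. Let $c$ be the
character of $G$ that is trivial on $\exp\fu$ and has $c(\exp t\delta)=e^t$. By
(a) we have $g\Theta g^{-1}=c(g)^2\Theta$, so
$$x:G\to\cQ\qquad x(g)=c(g)\,go$$
is well-defined and $x(hg)=c(h)\,hx(g)$. The derivative of $x$ at the identity
has image $\R(o+\delta o)+\fu o$. By (b), the slice condition holds there, and
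hence everywhere. By Proposition~\ref{slices}, left translation by $h$
preserves the induced connection and multiplies $J$ by $c(h)^2$. As in the
proof of Proposition~\ref{definite}, it remains to find a discrete cocompact
subgroup $\Gamma\subset G$ on which $c$ is non-trivial.

Consider the span over $\Q(\sqrt2)$ of the basis in (c), and write
$P\mapsto\bar P$ for Galois conjugation of coefficients. The map
$P\mapsto\iota\bar P$ is a semilinear involution respecting brackets, so its
fixed points form a rational Lie algebra $\fu_\Q$ with
$\fu_\Q\otimes\R=\fu$. Put $\lambda=3+2\sqrt2$, so that
$\bar\lambda=\lambda^{-1}$, and let
$$\phi=\exp\big((\log\lambda)\ad\delta\big)\in\operatorname{Aut}(\fu).$$
This is diagonal, with entries integer powers of $\lambda$. It is inverted both
by Galois conjugation and by conjugation with $\iota$, so it
preserves~$\fu_\Q$. Its eigenvalues are algebraic units, so its characteristic
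polynomial has integer coefficients and constant term $\pm1$. Therefore, the
$\Z[\phi]$-module generated by a basis of $\fu_\Q$ is a lattice $\Lambda$ in
$\fu$ with $\phi\Lambda=\Lambda$.

By the Baker--Campbell--Hausdorff formula, $\exp(\ell\Lambda)$ is a subgroup of
$\exp\fu$ for a suitable positive integer $\ell$, and it is then discrete and
cocompact~\cite[Chapter~II]{R}. It is normalised by
$\exp((\log\lambda)\delta)$, on which $c$ takes the value $\lambda$. Together
they generate the required~$\Gamma$.
\end{proof}

We shall refer to eigenvalues of $\delta$ and of $\ad\delta$ as {\em weights}.
For the locally symmetric models, a Heisenberg algebra will do.

\begin{prop}\label{indefinite}
Each type $(0;p,q;s)$ with $p,q\geq1$ occurs on a compact strict conformally
Fedosov solvmanifold.
\end{prop}
\begin{proof}
Let $E'$ be as in (\ref{Eprime}) with multiplicities $p-1$, $q-1$, $s$. Let $E$
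be its orthogonal sum with the span of $f,f',e',e''$, where the only non-zero
pairings are $\pair{e''}{f}=\pair{f'}{e'}=1$ and their transposes, and
$$\Theta f=f'\qquad\Theta e'=e''\qquad\Theta f'=\Theta e''=0.$$
On this span $\pair{\enskip}{\Theta\enskip}$ has signature $(1,1)$, so $\Theta$
has the required type. Define $\delta\in\fsp(E)$ by assigning weights
\begin{equation}\label{weights}
\begin{array}{cccccc}f&f'&e'&e''&y_i&y_i'\\ \hline 0&2&-2&0&-1&1\end{array}
\end{equation}
so that $[\delta,\Theta]=2\Theta$. Let $\fu$ be spanned by
\begin{equation}\label{ZN}
Z=e''\odot e''\quad\mbox{and}\quad
N(y)=e''\odot y-e'\odot\Theta y\quad\mbox{for }y\in E'.
\end{equation}
These annihilate $e'$ and $e''$. By (\ref{leibniz}) they commute with $\Theta$
and with $Z$. For $\tilde y\in E'$ we have
$N(y)\tilde y=\pair{y}{\tilde y}e''-\pair{\Theta y}{\tilde y}e'$, whence
\begin{equation}\label{heisenberg}
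[N(y),N(\tilde y)]=\pair{y}{\tilde y}Z
-\big(\pair{\Theta y}{\tilde y}+\pair{y}{\Theta\tilde y}\big)e'\odot e''
=\pair{y}{\tilde y}Z.
\end{equation}
The basis $Z,N(y_i),N(y_i')$ has weights $0,-1,1$. Let $\iota$ interchange
$N(y_i)$ with $N(y_i')$ and send $Z$ to $-Z$. Then (a) and (c) of
Proposition~\ref{criterion} hold. For $o=f-e'$ we have $\pair{o}{\Theta o}=2$
and
\begin{equation}\label{span}
\Theta o=f'-e''\qquad\delta o=2e'\qquad Zo=2e''\qquad N(y)o=y,
\end{equation}
which gives (b).
\end{proof}

\begin{thm}\label{nonsymmetric}
Each type $(r;p,q;s)$ with $r\geq1$ occurs on a compact strict conformally
Fedosov solvmanifold.
\end{thm}
\begin{proof}
We use the decomposition (\ref{normalform}). Put $m=r-1$ and choose a
symplectic basis $e,f,u_1,v_1,\ldots,u_m,v_m$ of $W$, with
$\omega(e,f)=\omega(u_j,v_j)=1$. For $w,w'\in W$, define endomorphisms of $W$
by
$$\begin{array}{rcl}
(w\cdot w')z&=&\omega(w,z)w'+\omega(w',z)w\\
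(w\wedge w')z&=&\omega(w,z)w'-\omega(w',z)w.\end{array}$$
Let $H$ act by $1$ on $f,u_1,\ldots,u_m$ and by $-1$ on $e,v_1,\ldots,v_m$.
Extend each endomorphism of $W$ to $E$ so that it commutes with $\Theta$ and
vanishes on~$E'$. If $P\in\fsp(W)$, then $P$ and $\Theta^2P$ lie in $\fsp(E)$.
This applies to $w\cdot w'$ and to $H$. Since $w\wedge w'$ is self-adjoint for
$\omega$, we also have $\Theta(w\wedge w')\in\fsp(E)$.

Put $f'=\Theta f$, $e'=\Theta e$, and $e''=\Theta^2e$. Define $Z$ and $N(y)$ by
(\ref{ZN}), noting that $Z=\Theta^2(e\cdot e)$. Let $\fu$ be spanned by these
together with
$$\textstyle A_0=\frac12\Theta^2H\qquad B_0=-e\cdot e$$
and, for $1\leq j\leq m$,
$$\begin{array}{ll}
A_j=e\cdot u_j&B_j=\Theta^2(e\cdot v_j)\\[4pt]
C_j=e\cdot v_j&D_j=\left\{\begin{array}{ll}
\Theta^2(e\cdot u_1)&\mbox{if }j=1\\
\Theta^2(e\cdot u_j-v_1\cdot v_j)&\mbox{if }j\geq2\end{array}\right.\\[12pt]
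K_j=\Theta(e\wedge v_j)\qquad&L_j=\Theta(e\wedge u_j).\end{array}$$
The term $v_1\cdot v_j$ is included in order to create the symmetry $\iota$. We
have listed $3+6m+\dim E'=2n-1$ elements. All of them commute with $\Theta$ and
annihilate $e'$ and $e''$.

Firstly, we compute the brackets. As before, (\ref{heisenberg}) holds. The
generators other than the $N(y)$ annihilate $E'$, so by (\ref{leibniz}) they
commute with every $N(y)$. Now let $w,w'$ lie in the span of the $u_j$ and
$v_j$. Then $e\cdot e$ commutes with $e\cdot w$, with $e\wedge w$, and with
$v_1\cdot v_j$, whilst
$$\begin{array}{ll}
{}[e\cdot w,e\cdot w']=\omega(w,w')\,e\cdot e\qquad&
[H,e\cdot e]=-2\,e\cdot e\\
{}[e\cdot w,e\wedge w']=0&[H,e\cdot w]=e\cdot(Hw-w)\\
{}[e\wedge w,e\wedge w']=-\omega(w,w')\,e\cdot e\quad&
[v_1\cdot v_j,e\cdot w]=e\cdot\big((v_1\cdot v_j)w\big).\end{array}$$
Since $\Theta^3=0$, the non-zero brackets among our generators are therefore,
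up to skew symmetry, exactly the following:
\begin{equation}\label{first}
[A_0,B_0]=[A_j,B_j]=[D_j,C_j]=[K_j,L_j]=[N(y_i),N(y_i')]=Z,
\end{equation}
\begin{equation}\label{second}
[C_j,A_0]=B_j\qquad[C_j,A_j]=B_0\qquad\mbox{for }j\geq1,
\end{equation}
\begin{equation}\label{third}
[D_j,A_1]=B_j\qquad[D_j,A_j]=B_1\qquad\mbox{for }j\geq2.
\end{equation}
Thus $\fu$ is a nilpotent Lie algebra of step at most three.

Secondly, we define $\delta$. Give weight $-4$ to $e,u_1,v_2,\ldots,v_m$ and
weight $0$ to $f,v_1,u_2,\ldots,u_m$. Let $\Theta$ raise weights by $2$, and
treat $E'$ as in (\ref{weights}). Basis vectors that pair non-trivially have
opposite weights, so $\delta\in\fsp(E)$, and $[\delta,\Theta]=2\Theta$. Each
generator of $\fu$ is a weight vector. In particular, $\Theta^2(v_1\cdot v_j)$
has weight $4$ for $j\geq2$, as does $\Theta^2(e\cdot u_j)$. The elements
$Z,N(y_i),N(y_i')$ have weights $0,-1,1$, and the remaining weights are
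$$\begin{array}{l|rrrrrr}
&A_j&B_j&C_j&D_j&K_j&L_j\\ \hline
j=0&4&-4\\
j=1&-4&4&0&0&2&-2\\
j\geq2&0&0&-4&4&-2&2\end{array}$$
This establishes condition (a) of Proposition~\ref{criterion}.

Thirdly, put $o=f-e'$. Again $\pair{o}{\Theta o}=2$ and (\ref{span}) holds.
Furthermore,
$$\begin{array}{llll}
A_0o=\frac12\Theta^2f\quad&A_jo=u_j&L_jo=\Theta u_j\quad&D_jo=\Theta^2u_j\\[3pt]
B_0o=-2e&C_jo=v_j\quad&K_jo=\Theta v_j&B_jo=\Theta^2v_j.\end{array}$$
Together with $o$ and the vectors (\ref{span}), these form a basis of~$E$.
Hence (b) holds, and our generators form a basis of $\fu$.

Finally, we define $\iota$. It sends $Z$ to $-Z$ and interchanges $N(y_i)$ with
$N(y_i')$. If $m=0$, it interchanges $A_0$ with $B_0$. If $m\geq1$, it
interchanges $K_j$ with $L_j$ for all $j$, and acts on the rest by
$$\begin{array}{llll}
A_0\leftrightarrow A_1\quad&B_0\leftrightarrow-B_1\quad&C_1\mapsto-C_1\quad&
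D_1\mapsto D_1\\[3pt]
A_j\mapsto A_j&B_j\mapsto-B_j&C_j\leftrightarrow-D_j&\mbox{for }j\geq2.
\end{array}$$
This is an involution that permutes the basis up to sign, and the table shows
that it reverses weights. It carries the relations (\ref{first}) into one
another. It interchanges the two relations (\ref{second}) for $j=1$, and it
interchanges (\ref{second}) with (\ref{third}) for $j\geq2$. As these are all
the non-zero brackets, $\iota$ is an automorphism. Thus (c) holds and
Proposition~\ref{criterion} applies.
\end{proof}

Theorem~\ref{main} now follows from Lemma~\ref{nilpotent}, Theorem~\ref{cube},
Propositions~\ref{definite} and~\ref{indefinite}, and
Theorem~\ref{nonsymmetric}. Taking the type $(1;0,0;n-2)$ and applying
Lemma~\ref{symmetric}, we also obtain the following.

\begin{cor}
For every $n\geq2$ there is a compact conformally Fedosov manifold of dimension
$2n$ with $V_{abcd}=0$ that is not locally symmetric.
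\end{cor}

\subsection{Examples}
In $\fsp(6,\R)$ there are fifteen nilpotent conjugacy classes with non-empty
quadric. The eight of Jordan type $(6)$, $(4,2)$, or $(4,1,1)$ are excluded by
Theorem~\ref{cube}. Proposition~\ref{definite} realises the types $(0;1,0;2)$,
$(0;2,0;1)$, and $(0;3,0;0)$ on
$$S^1\times S^3\qquad S^1\times S^1\times S^2\qquad S^1\times\mathbb{RP}_3,$$
the first being the example of~\cite{ES}. The remaining types are
$$(0;1,1;1)\qquad(0;2,1;0)\qquad(0;1,2;0)\qquad(1;0,0;0).$$
For each of these, $\fu$ is the three-dimensional Heisenberg algebra and $G$ is
the solvable group underlying the Inoue surfaces of type~$S^+$. The last
structure is locally homogeneous but not locally symmetric. By contrast, an
invariant connection of Ricci type on a compact homogeneous symplectic
four-manifold is always locally symmetric~\cite[Theorem~2]{CGHR}.

\section{Characteristic classes}\label{classes}
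The type also constrains the topology. The Chern classes below are those of the
almost symplectic structure of $M$.

\begin{thm}
Suppose $M$ is a compact strict conformally Fedosov manifold with $V_{abcd}=0$,
and let $(r;p,q;s)$ be its type. Then $c_j(M)$ vanishes in real cohomology for
$j>r+s$. In particular, either $\nabla$ is flat or $\chi(M)=0$.
\end{thm}
\begin{proof}
By (\ref{form}), the symplectic vector bundle $\T$ is the sum of a trivial
bundle and $(TM,-J)$, so $c_j(\T)=(-1)^jc_j(M)$. The subbundle
$I=\im\Theta\cap\ker\Theta$ does not depend on the gauge. It is parallel and
isotropic, of rank $2r+p+q$. For a suitable compatible complex structure,
$$\T\cong(I\otimes\mathbb{C})\oplus(I^\perp/I).$$
The tractor curvature $2J_{ab}\Theta$ vanishes on $I$, so the first summand is
flat and has trivial real Chern classes. The second has complex rank $r+s$.
This proves the first assertion. Finally, $r+s<n$ unless $2r+p+q=1$, in which
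case $\nabla$ is flat by Lemma~\ref{symmetric}.
\end{proof}

\paragraph{\bf Remarks}
All the manifolds constructed above carry the BGG complexes of~\cite{ES}, whose
local cohomology is given by the kernel and cokernel of $\Theta$ in the
relevant representation. Theorem~\ref{main} therefore determines the possible
ranks of this local cohomology on compact strict manifolds.

Several ingredients have precedents. For $k=1$, the vector field $\xi$ of
\S\ref{obstruction} is $-S^a$, whose divergence was used by Cahen, Gutt,
Horowitz, and Rawnsley~\cite{CGHR} on compact homogeneous symplectic manifolds.
Cahen, Gutt, Malik, and Rawnsley~\cite{CGMR} found one-dimensional extensions
of Heisenberg groups acting simply transitively and symplectically on certain
symmetric spaces of Ricci type. In \S\ref{solv} it is the freedom to rescale
$J$ that lets us give the centre weight zero, and so find a lattice. Mapping
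tori of contact manifolds are a standard source of conformally symplectic
structures~\cite{BM}. In pseudo-Riemannian geometry, a nilpotent curvature
operator rescaled by deck transformations appears in the compact manifolds with
parallel Weyl tensor constructed by Derdzinski and Terek~\cite{DT}.

Theorem~\ref{main} classifies models rather than manifolds. We have not found
all compact manifolds with a given model and, where the model is not
homogeneous, we do not claim that every one of its germs is realised. Apart
from Theorem~\ref{cube}, our results on compact manifolds concern only the
strict case.

\end{document}
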